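\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}\newcommand{\cF}{\mathcal F}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\der}{\mathrm{der}}\newcommand{\act}{\mathrm{act}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Ind}{Ind}
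\DeclareMathOperator{\hc}{hc}\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}

\title{Twisted Self-Duality of Distinguished Modular Representations of Finite Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in odd characteristic $p$, with connected center and simple derived group. Let $F$ be a Frobenius endomorphism, $\theta$ an involution commuting with $F$, and $k$ an algebraically closed field of characteristic $\ell\ne p$. We prove that a simple $kG^F$-module $L$ distinguished by the fixed points of $\theta$ satisfies $L\circ\theta\cong L\circ\iota$, where $\iota$ is the Chevalley involution. In classical types this gives $L\cong L^\vee\circ\theta$, the modular form of the Lapid--Prasad conjecture over a finite field. The prime $\ell$ may be bad for $G$. The statement fails for $\ell=p$.

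The main step is a necessary condition for a module to be a quotient of $k[X^F]$, valid for every $G$-variety $X$. It compares the Brauer character with the Weyl-group representation on monodromic sheaves on $X$. The comparison uses exact functors built from Whittaker averaging.
\end{abstract}
\maketitle

\section{Introduction}
\setcounter{tocdepth}{2}
\tableofcontents

\subsection{Statement of main results}
Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$ with Frobenius endomorphism $F$. Let $k$ be an algebraically closed field of characteristic $\ell>0$, with $\ell\ne p$. A simple $kG^F$-module is \emph{distinguished} by a subgroup if it has a nonzero linear form invariant under that subgroup. Write $\iota$ for the Chevalley involution attached to an $F$-stable pinning.

\begin{introtheorem}[cf.\ Theorem~\ref{thm:main}]\label{A}
Suppose that $p$ is odd, $Z(G)$ is smooth and connected, and $G_\der$ is simple. Let $\theta$ be an involution of $G$ commuting with $F$, and put $H\coloneqq G^\theta$. Every $(H^\circ)^F$-distinguished simple $kG^F$-module $L$ satisfies
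\[
L\circ\theta\cong L\circ\iota .
\]
If $G_\der$ is of classical type, then $L\cong L^\vee\circ\theta$.
\end{introtheorem}

For an arbitrary center, the conclusion holds up to diagonal automorphisms.

\begin{introtheorem}[cf.\ Theorem~\ref{thm:center}]\label{B}
Drop the hypothesis on $Z(G)$ in Theorem~\ref{A}, and let $L$ be $H^F$-distinguished. Then $L\circ\theta$ is $G_{\mathrm{ad}}^F$-conjugate to $L\circ\iota$. In classical types it is $G_{\mathrm{ad}}^F$-conjugate to $L^\vee$.
\end{introtheorem}

Both theorems rest on a result that involves no involution. For a $G$-variety $X$, the Weyl group $W$ acts on the Grothendieck group $K(X)$ of monodromic sheaves on $X$. This group is graded by Kummer local systems. In Definition~\ref{def:type} we attach a \emph{Whittaker type} $\cJ(M)$ to a graded $W$-module $M$. It records the parabolic subgroups whose sign character occurs in each graded piece. A $kG^F$-module $V$ also has a Whittaker type $\cJ(V)$, defined by the scalar products of its Brauer character with Deligne--Lusztig characters.

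\begin{introtheorem}[cf.\ Theorem~\ref{thm:criterion}]\label{C}
Suppose that $Z(G)$ is smooth and connected. Let $X$ be a $G$-variety with a compatible Frobenius. For every quotient $V$ of $k[X^F]$ there is a graded $W$-submodule $M\subseteq K(X)$ with $\cJ(V)=\cJ(M)$.
\end{introtheorem}

For general linear and unitary groups, Theorem~\ref{C} implies that the Weyl-group label of a simple quotient of $k[X^F]$ occurs in $K(X)$; see Corollary~\ref{cor:gl}.

In exceptional types $L\circ\iota$ and $L^\vee$ can differ. There we show that $L$ and $L^\vee\circ\theta$ have the same scalar products with all Deligne--Lusztig characters, but we do not prove that they are isomorphic. The hypothesis that $G_\der$ is simple excludes Galois pairs.

\subsection{Background and motivation}
Over a local field, Lapid and Prasad conjectured that the $L$-packet of a representation distinguished by a symmetric subgroup is stable under $\pi\mapsto\pi^\vee\circ\theta$; see \cite[Conjecture~1.2]{Gl}.

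Over a finite field, the question has been studied with coefficients of characteristic zero. Lusztig computed the periods of Deligne--Lusztig characters \cite{Lu90} and the multiplicities for Galois pairs \cite{Lu00}. Henderson computed the multiplicities for symmetric subgroups of general linear and unitary groups \cite{He}. Kapon proved twisted self-duality for all involutions of $\GL_n(\mathbb F_q)$ \cite{Ka}. Dagan proved it for classical groups with connected center, and proved invariance of the Lusztig family for all groups \cite{Da}.

For modular coefficients, the results known to us concern general linear groups. S\'echerre studied Galois periods and the linear periods of supercuspidal modules \cite{Se}. Kurinczuk, Matringe and S\'echerre proved that a cuspidal module with a linear period is self-dual. They expect Kapon's theorem to hold for all simple modules \cite[Appendix~B]{KMS}. Theorem~\ref{A} confirms this for linear periods, and extends it to unitary groups and the other classical groups.

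The modular statement does not follow from the ordinary one by reduction. A distinguished simple module is a composition factor of a distinguished ordinary representation. Such a representation can also have composition factors that are not twisted self-dual (Example~\ref{ex:factors}). One has to separate the head of $k[G^F/H^F]$ from its other composition factors, and characters do not see this difference. Theorem~\ref{C} does.

Theorem~\ref{C} is a modular counterpart of the occurrence criterion of \cite[\S4.3]{Da}. It is also analogous to the constraints on annihilators of distinguished modules over real groups in \cite{GS}.

\subsection{Further research}
\subsubsection{Exceptional types}
To obtain $L\cong L^\vee\circ\theta$ in exceptional types, it remains to show that $L\circ\iota\cong L^\vee$ for distinguished $L$. The modules to exclude include the non-real unipotent ones. Whittaker types cannot detect them.

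\subsubsection{Galois pairs}
Theorem~\ref{C} applies to Galois pairs. There the involution can exchange two components of a relative Weyl group that are not of type $A$. A finer invariant is then needed to identify a simple module with its twist.

\subsection{Overview of the method}
Let $\tau$ be the pinned automorphism in the outer class of $\iota\theta$. We must show that distinguished simple modules are $\tau$-stable. In \S\ref{sec:reduction} we reduce to types $A$, $D$ and $E_6$. In the other types the claim follows from the central character.

In \S\ref{sec:criterion} we compose Whittaker averaging functors to obtain perverse-exact functors $\Theta$ on monodromic sheaves on any $G$-variety. Whether $\Theta$ kills a perverse sheaf can be read from the Weyl-group action on its class. A $kG^F$-module $V$ gives a monodromic complex $\hc(V)$ on $G$. We show that the stalk of $\Theta\hc(V)$ at the identity is an exact functor of $V$. This is a variant of the projectivity theorem of Eteve \cite{Et} and Zhu \cite{Zh}.

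A surjection $k[X^F]\to V$ induces a morphism $\hc(k[X^F])\to\hc(V)$. We factor it through a complex that comes from $X\times X$ and is built from $\hc(V)$ alone. Exactness then forces the complex on $X\times X$ to have the same Whittaker type as $V$. This proves Theorem~\ref{C}.

In \S\ref{sec:invariance} we take $X=G/H^\circ$. Dagan's computation of the symmetric Hecke module shows that the Whittaker type of a distinguished module is $\tau$-stable. In types $A$ and $E_6$ this implies that the module is $\tau$-stable. In type $D$ we use a double-coset argument for one class of involutions and a root-system calculation for the other.

\section{Preliminaries}

\subsection{Conventions and distinction}
Simple modules are defined over $\overline{\mathbb F}_\ell$, so we take $k=\overline{\mathbb F}_\ell$. Modules are finite-dimensional, and $\Gamma\coloneqq G^F$. Except in Theorem~\ref{thm:center}, the scheme-theoretic center $Z$ of $G$ is a torus. We assume that $p$ is odd whenever an involution $\theta$ is present.

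Fix an $F$-stable pinning with Borel subgroup $B=TU$. Write $\Phi$, $W$, $S$ and $l$ for the roots, Weyl group, simple reflections and length. Put $\nu\coloneqq\dim U$ and $r\coloneqq\dim T$. The Chevalley involution $\iota$ is the pinned automorphism acting on $T$ by $t\mapsto w_0(t)^{-1}$. It commutes with $F$ and with all pinned automorphisms.

Since $Z$ is a torus, $G^F\to G_{\mathrm{ad}}^F$ is surjective. Hence $\theta=\Int(g)\circ\theta_0$ with $g\in\Gamma$ and $\theta_0$ pinned. Put $\tau\coloneqq\iota\theta_0$. We study the following property of $(G,F,\theta)$.
\begin{itemize}
\item[(P)] Every simple $k\Gamma$-module $L$ with a nonzero $(H^\circ)^F$-fixed vector satisfies $L\circ\tau\cong L$.
\end{itemize}
Passing to duals, we may replace fixed vectors by invariant linear forms. Thus (P) is equivalent to the first assertion of Theorem~\ref{A}.

\subsection{Sheaves}
Write $D(Y)\coloneqq D^b_c(Y,k)$, and let $\mathbb D$ be Verdier duality. We ignore Tate twists, and $t$-exactness refers to the perverse $t$-structure. For a $G$-variety $Y$, put
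\[
P*N\coloneqq\act_!(P\boxtimes N),\qquad P\in D(G),\ N\in D(Y).
\]
Sheaves on subvarieties of $G$ are extended by zero. The functor $P*-$ commutes with $f^*$ and $f_!$ for every $G$-equivariant map $f$.

Let $\cC$ be a multiplicative rank-one local system on a connected subgroup $A\subseteq G$. We call $N$ \emph{$(A,\cC)$-equivariant} if $\act^*N\cong\cC\boxtimes N$ on $A\times Y$. This property passes to perverse cohomology sheaves and their subquotients. Fix a nontrivial Artin--Schreier sheaf $\cL_\psi$ on $\mathbb G_a$. We use two standard facts.
\begin{itemize}
\item[(S1)] Let $A$ be unipotent of dimension $m$. The $(A,\cC)$-equivariant complexes form a full triangulated subcategory. Its inclusion has left adjoint $\act_!(\cC\boxtimes-)[2m]$ and right adjoint $\act_*(\cC\boxtimes-)$. By Artin vanishing, $\act_!(\cC\boxtimes-)[m]$ is left $t$-exact and $\act_*(\cC\boxtimes-)[m]$ is right $t$-exact.
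\item[(S2)] For a tame local system $\cF$ on $\mathbb G_m$, the complex $R\Gamma_c(\mathbb G_m,\cL_\psi\otimes\cF)$ lies in degree $1$ and has dimension $\operatorname{rank}\cF$.
\end{itemize}

\subsection{Lusztig theory and Brauer characters}
Let $\cL$ be a Kummer $k$-local system on $T$. Let $\Phi_\cL$ be the set of roots $\alpha$ for which $(\alpha^\vee)^*\cL$ is trivial. Since $Z$ is connected, the stabilizer $W_\cL$ of $\cL$ is the Weyl group of $\Phi_\cL$ \cite[Theorem~5.13]{DL}. The set
\[
Z_\cL\coloneqq\{w\in W\mid (wF)^*\cL\cong\cL\}
\]
is empty or a single coset $W_\cL v$.

Let $Y(\dot w)\to X(w)$ be the Deligne--Lusztig $T^{wF}$-torsor, and let $R_w(\omega)$ be the Deligne--Lusztig character of $\omega\in\Irr(T^{wF})$. For $w\in Z_\cL$, the Lang isogeny of $wF$ attaches to $\cL$ a character $T^{wF}\to k^\times$. The two possible conventions differ by inversion; we fix one in Lemma~\ref{lem:class}. Put $R^\cL_w\coloneqq R_w(\omega)$, where $\omega$ is the lift of this character of order prime to $\ell$. Then
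\begin{equation}\label{eq:transport}
R^{x\cL}_{xwF(x)^{-1}}=R^\cL_w\quad(x\in W),\qquad R^\cL_w\circ\tau=R^{\tau\cL}_{\tau(w)}.
\end{equation}
The constituents of the $R^\cL_w$ form a Lusztig series $\cE(\cL)=\cE(\Gamma,s)$, with $s$ an $\ell$-regular semisimple element of the dual group. For $E\in\Irr(W_\cL)$ stable under $vF$, let $\rho_E$ be the uniform almost character of \cite[(3.7.1)]{Lu84}. The $\rho_E$ form a basis of the span of the $R^\cL_w$. The function $x\mapsto\langle\rho_E,R^\cL_{xv}\rangle$ on $W_\cL$ is a nonzero matrix coefficient of $E$.

For a class function $\rho$, let $d\rho$ be its restriction to $\ell$-regular elements, extended by zero. Write $\varphi_V$ for the Brauer character of $V$, also extended by zero. We use the following results.
\begin{itemize}
\item[(L1)] The union of the series $\cE(\Gamma,st)$, over the rational $\ell$-elements $t$ centralizing $s$, is a union of blocks \cite{BM}. A simple module in one of these blocks is said to \emph{belong to} $\cL$. Each simple module belongs to a unique $W$-orbit of Kummer local systems.
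\item[(L2)] The map $d$ commutes with Lusztig induction, by the character formula. In particular, $dR_w(\omega)$ depends only on $\omega$ modulo $\ell$.
\item[(L3)] If $\ell$ is good for $G$ and $L$ belongs to $\cL$, then $\varphi_L$ is in the span of the $d\chi$ with $\chi\in\cE(\cL)$ \cite[Theorem~5.1]{GH}.
\item[(L4)] If the centralizer of a semisimple label has only components of type $A$, the characters in its series are the uniform almost characters, up to scalars \cite[Theorem~4.23]{Lu84}. If $G$ is of classical type, irreducible characters are determined by their scalar products with Deligne--Lusztig characters \cite[Proposition~6.3 and Theorem~7.1]{DM}; see also \cite[\S2.3]{Da}.
\item[(L5)] For an $F$-stable conjugacy class $C$ of $G$, the indicator function of $C^F$ is uniform. This is a theorem of Geck \cite[\S2.7]{GM}.
\end{itemize}

\begin{lemma}\label{lem:vanishing}
Let $\cF$ be the local system on $X(w)$ attached to a character $T^{wF}\to k^\times$. Then $H^i_c(X(w),\cF)=0$ for $i<l(w)$, and $H^i(X(w),\cF)=0$ for $i>l(w)$.
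\end{lemma}
\begin{proof}
For $\Ql$-coefficients see \cite[Theorem~2.1]{OR}. For $k$-coefficients we use the theorems of \cite[\S\S1.1--1.2]{Et}. They provide a triangulated functor that sends the standard objects indexed by $w$ to the block components of $R\Gamma_c(Y(\dot w),k)[l(w)]$, and sends tilting objects to degree $0$. Each standard object embeds in a tilting object, with quotient filtered by standard objects indexed by smaller elements. Induction on $w$ gives $H^i_c(Y(\dot w),k)=0$ for $i<l(w)$.

A group algebra is self-injective. A perfect complex over it is therefore represented by projective modules placed between the extreme degrees of its cohomology. So the vanishing survives the derived tensor product with a character of $T^{wF}$. Poincar\'e duality gives the second assertion.
\end{proof}

For a class function $\varphi$ supported on $\ell$-regular elements, put
\[
u_\varphi(w,\cL)\coloneqq|T^{wF}|_\ell\,\langle\varphi,R^\cL_w\rangle,\qquad w\in Z_\cL .
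\]
By (L2), for every class function $\rho$,
\begin{equation}\label{eq:u}
u_{d\rho}(w,\cL)=\sum_\omega\langle\rho,R_w(\omega)\rangle,
\end{equation}
where $\omega$ runs over all lifts of the character attached to $\cL$. If $\rho$ is in the span of $\cE(\cL)$, the sum reduces to $\langle\rho,R^\cL_w\rangle$.

Let $\Irr_\cL(\varphi)$ be the set of $E\in\Irr(W_\cL)$ occurring in the span of the left translates of $u_\varphi(-,\cL)$. Thus
\begin{equation}\label{eq:irr}
\Irr_\cL\Bigl(\sum_Ec_E\,d\rho_E\Bigr)=\{E\mid c_E\ne0\}.
\end{equation}
By \eqref{eq:transport}, $\Irr_{x\cL}(\varphi)$ is the $x$-conjugate of $\Irr_\cL(\varphi)$. The regular character is uniform. Hence, for simple $L$, the set $\Irr_\cL(\varphi_L)$ is nonempty exactly when $L$ belongs to $\cL$.

\begin{definition}\label{def:type}
A \emph{test} is a pair $(J,\cL)$ with $J\subseteq S\cap W_\cL$. Put $e_J\coloneqq\sum_{w\in W_J}\sgn(w)w$. A \emph{graded $W$-module} is a $W$-module $M=\bigoplus_\cL M_\cL$ with $wM_\cL=M_{w\cL}$. The \emph{Whittaker types} of $M$ and of a $k\Gamma$-module $V$ are the sets of tests
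\begin{align*}
\cJ(M)&\coloneqq\{(J,\cL)\mid e_JM_\cL\ne0\},\\
\cJ(V)&\coloneqq\{(J,\cL)\mid e_JE\ne0\text{ for some }E\in\Irr_\cL(\varphi_V)\}.
\end{align*}
For $E\in\Irr(W_\cL)$, let $\cJ(E)$ be the type of the graded module $\Ind_{W_\cL}^WE$.
\end{definition}
Thus $\cJ(E)$ records the parabolic subgroups of $W$ that lie in $W_\cL$ and on which $E$ contains the sign character. By \eqref{eq:transport}, $\cJ(V\circ\tau)=\tau\cJ(V)$.

\section{Reduction to types $A$, $D$ and $E_6$}\label{sec:reduction}

\subsection{The Chevalley involution and duality}
\begin{lemma}\label{lem:chevalley}
For every $k\Gamma$-module $V$, the Brauer characters of $V\circ\iota$ and $V^\vee$ have the same scalar products with all Deligne--Lusztig characters. In classical types they are equal.
\end{lemma}
\begin{proof}
Choose $\dot w_0\in\Gamma$. The automorphism $\Int(\dot w_0)\circ\iota$ inverts $T$ and acts trivially on $W$. Hence $R_w(\omega)\circ\iota=R_w(\omega^{-1})=R_w(\omega)^\vee$, which gives the first assertion. In classical types, (L4) then gives $\chi\circ\iota=\chi^\vee$ for all $\chi\in\Irr(\Gamma)$. So $\iota(g)$ is conjugate to $g^{-1}$ for all $g\in\Gamma$.
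\end{proof}

\subsection{Transfer laws}
\begin{lemma}\label{lem:transfer}
Let $\pi:G'\to G$ be a surjection whose kernel is a central torus. Assume that both centers are tori, and that $\pi$ is compatible with Frobenius maps and involutions. Then \textup{(P)} for $G'$ implies \textup{(P)} for $G$. The converse holds if the involution fixes $\ker\pi$ pointwise.
\end{lemma}
\begin{proof}
With compatible pinnings, $\pi$ intertwines the automorphisms $\tau$. By Lang's theorem it is surjective on rational points. Since $p$ is odd, it maps $H'^\circ$ onto $H^\circ$. Inflation gives the first assertion.

Suppose that $\ker\pi\subseteq H'^\circ$. Then $(H'^\circ)^F\to(H^\circ)^F$ is surjective. The central group $(\ker\pi)^F$ acts trivially on a simple module with an $(H'^\circ)^F$-fixed vector. Such a module is therefore inflated from one with an $(H^\circ)^F$-fixed vector.
\end{proof}

\begin{lemma}\label{lem:trivial}
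Property \textup{(P)} holds if $\tau$ acts trivially on the Dynkin diagram.
\end{lemma}
\begin{proof}
In this case $\tau$ is trivial on $G_\der$. Write $g\in\Gamma$ as $zg'$ with $z\in Z$ and $g'\in G_\der$. Then
\[
g^{-1}\tau(g)=(z\theta(z))^{-1}\in(Z\cap H^\circ)^F .
\]
This element acts trivially on a simple module with an $(H^\circ)^F$-fixed vector.
\end{proof}

\subsection{The reduction}
We use two constructions from \cite[\S3.1.3]{Da}, both compatible with $F$ and $\theta$. Every connected reductive group has a regular embedding into a group whose center is a torus. Every group whose center is a torus is the quotient, by a central torus, of such a group with simply connected derived group.

\begin{proposition}\label{prop:reduction}
To prove \textup{(P)} whenever $G_\der$ is simple, it suffices to treat two cases:
\begin{enumerate}
\item $G_\der$ is simply connected of type $A$ or $E_6$;
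\item $G_\der$ has type $D_n$ with $n\ge4$, and $\tau$ is nontrivial on the Dynkin diagram and trivial on $Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:trivial} we may assume that $\tau$ is nontrivial on the diagram. The type is then $A$, $D$ or $E_6$. In types $A$ and $E_6$, apply Lemma~\ref{lem:transfer} to a covering with simply connected derived group. In type $D$, apply it to $G\to G/(Z^\theta)^\circ$. Both $\theta$ and $\iota$ invert the center of this quotient.
\end{proof}

\section{Distinction to Whittaker type}\label{sec:criterion}
This section proves Theorem~\ref{C}. No involution appears, and $p$ is arbitrary.

\subsection{Monodromic sheaves and the Weyl-group action}
Let $Y$ be a $G$-variety. Let $\cD(Y)_\cL\subseteq D(Y)$ consist of the complexes whose simple perverse subquotients are $(B,\cL)$-equivariant. These categories are mutually orthogonal, because a nontrivial Kummer sheaf on $T$ has no cohomology. Put
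\[
\cD(Y)\coloneqq\bigoplus_\cL\cD(Y)_\cL,\qquad K(Y)\coloneqq\Ql\otimes K_0(\cD(Y)),
\]
and let $\pr_\cL$ be the projection to $\cD(Y)_\cL$. For equivariant $f$, the functors $f^*$ and $f_!$ preserve monodromy, while $\mathbb D$ inverts it.

For $J\subseteq S$, let $G_J$ be the standard Levi subgroup. Put $B_J\coloneqq B\cap G_J$ and $U_J\coloneqq U\cap G_J$, and let $U_J^-$ be opposite to $U_J$.

We will use the following observation twice. Let $A\subseteq G_J$ be a subvariety such that $A\times B_J\to G_J$ is an open embedding. Let $\cC$ be a local system on $A$, and let $N$ be $(B,\cL)$-equivariant. Then $A\times Y$ is open in $G_J\times^{B_J}Y$, which is proper over $Y$. Consider the cone of the map from the $!$-extension of $\cC\boxtimes N$ to its $*$-extension. By equivariance and the K\"unneth formula, its pullback to $G_J\times Y$ is
\begin{equation}\label{eq:cone}
C\boxtimes N,\qquad C\coloneqq\operatorname{cone}\bigl(j_!(\cC\boxtimes\cL)\to j_*(\cC\boxtimes\cL)\bigr),
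\end{equation}
where $j:A\times B_J\hookrightarrow G_J$.

Put $U_w\coloneqq U\cap wU^-w^{-1}$, and define
\[
\mathsf R_wN\coloneqq k_{U_w\dot w}*N,\qquad \mathsf R'_sN\coloneqq\act_*(k_{U_s\dot s^{-1}}\boxtimes N)\quad(s\in S).
\]

\begin{lemma}\label{lem:weyl}
The functors $\mathsf R_s[1]$ and $\mathsf R'_s[1]$ are inverse autoequivalences of $\cD(Y)$. The functors $\mathsf R_w$ make $K(Y)$ a graded $W$-module, and $\mathbb D$ commutes with the action of $W$.
\end{lemma}
\begin{proof}
The functor $\mathsf R_w$ sends $(B,\cL)$-equivariant complexes to $(B,w\cL)$-equivariant ones, and similarly for $\mathsf R'_s$. If lengths add, $\mathsf R_w\mathsf R_{w'}\cong\mathsf R_{ww'}$ up to translation by an element of $T$. Such translations act trivially on $K(Y)$.

By (S1), $\mathsf R_s[1]$ is left adjoint to $\mathsf R'_s[1]$. On the $(B,\cL)$-equivariant derived categories, these functors are convolution with the standard and costandard objects attached to $s$. These objects are mutually inverse; see \cite[\S3]{LY}, and \cite[\S3.3]{Sa} for modular coefficients. Equivariant objects generate $\cD(Y)$, so the unit and counit are isomorphisms on $\cD(Y)$.

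Apply \eqref{eq:cone} with $J=\{s\}$ and $A=U_s\dot s$. The complex $C$ is supported on $B_J$. Its stalk is the cohomology of a Kummer sheaf on $\mathbb G_m$, so it has Euler characteristic zero. Hence $\mathsf R_s$ and $\mathsf R'_s$ agree on $K(Y)$. This gives $s^2=1$. It also gives $\mathbb Ds=s\mathbb D$, since duality exchanges $\mathsf R_s[1]$ and $\mathsf R'_s[1]$ up to translation.
\end{proof}

\subsection{Whittaker functors}
Let $\cL_{\psi,J}$ be the pullback of $\cL_\psi$ along the sum of the simple root coordinates $U_J^-\to\mathbb G_a$. Put $m\coloneqq\dim U_J$ and
\[
b_JN\coloneqq\cL_{\psi,J}*N[m],\qquad \Xi_JN\coloneqq k_{U_J}*b_JN[m].
\]
The exactness of $b_J$ goes back to \cite{BBM2}; see \cite{BY,Gi} for the composite. We include the proof in our setting.

\begin{lemma}\label{lem:xi}
The functor $\Xi_J$ preserves $\cD(Y)$ and is $t$-exact there. It acts on $K(Y)$ by $e_J$.
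\end{lemma}
\begin{proof}
Let $N$ be $(B,\cL)$-equivariant. Stratify $U_J^-$ by the sets $\Sigma_w\coloneqq U_J^-\cap B_JwB_J$, for $w\in W_J$. Write a point of $\Sigma_w$ as $u\dot wb$ with $u\in U_w$ and $b\in B_J$. Absorb $u$ into $U_J$ and $b$ into $N$. Up to an even shift, the contribution of $\Sigma_w$ to $\Xi_JN$ is
\[
R\Gamma_c(\Sigma_w,\cL_{\psi,J}\otimes b^*\cL^{-1})\otimes\mathsf R_wN.
\]
So $\Xi_J$ preserves $\cD(Y)$ and acts on $K(Y)_\cL$ by $\sum_{w\in W_J}n_w(\cL)w$. The integers $n_w(\cL)$ do not depend on $Y$, and $n_1(\cL)=1$.

Let $s\in J$ have root $\alpha$. We compute $b_J\mathsf R_sN$ by splitting the line $\{u_\alpha(x)\dot s\}$ at $x=0$. The translate $\dot sN$ is $U_{-\alpha}$-equivariant, so $b_J$ kills it. For $x\ne0$,
\[
u_\alpha(x)\dot s\in u_{-\alpha}(\pm x^{-1})\,\alpha^\vee(\pm x)\,U_\alpha .
\]
By (S2), $b_J\mathsf R_sN\cong b_JN[-1]$. Thus $[\Xi_J]s=-[\Xi_J]$. For $Y=G$ and $N$ supported on $B$, the classes $w[N]$ are linearly independent when $[N]\ne0$. Hence $n_{ws}(\cL)=-n_w(s\cL)$, and $n_w(\cL)=\sgn(w)$.

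Now apply \eqref{eq:cone} with $A=U_J^-$ and $\cC=\cL_{\psi,J}$. The complex $C$ is $(U_J^-,\cL_{\psi,J})$-equivariant on the left and $U_J$-equivariant on the right. It vanishes on the open cell. For $1\ne w\in W_J$, the group $U_J^-\cap wU_Jw^{-1}$ contains a negative simple root subgroup, on which $\cL_{\psi,J}$ is nontrivial. So $C=0$. Therefore $b_JN\cong\act_*(\cL_{\psi,J}\boxtimes N)[m]$ for all $N\in\cD(Y)$.

By (S1), $b_J$ is $t$-exact on $\cD(Y)$ and $\Xi_J$ is left $t$-exact. Let $N,N'\in\cD(Y)$ lie in perverse degrees $\le0$ and $\ge1$, respectively. The adjunctions in (S1) give
\[
\Hom(\Xi_JN,N')=\Hom(b_JN,N'[m])=\Hom(b_JN,b_JN')=0.
\]
So $\Xi_J$ is also right $t$-exact.
\end{proof}

\begin{definition}
A \emph{word} is a finite composite of functors $\Xi_J$ and $\pr_\cL$. For $N\in\cD(Y)$, let $\cJ(N)$ be the set of tests $(J,\cL)$ such that $\Xi_J\pr_\cL\Theta N\ne0$ for some word $\Theta$. Let $M(N)\subseteq K(Y)$ be the $W$-submodule generated by the classes of the simple perverse subquotients of $N$.
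\end{definition}

\begin{lemma}\label{lem:functorial}
One has $\cJ(N)=\cJ(M(N))$. For equivariant $f$, each of the functors $f^*,f_!,f_*,f^!$ sends $N$ to a complex whose type is contained in $\cJ(N)$.
\end{lemma}
\begin{proof}
Words are $t$-exact, and a perverse sheaf vanishes exactly when its class does. Since $[\Xi_{\{s\}}]=1-s$, words span the algebra of operators generated by $W$ and the projections. This gives the first assertion.

Words commute with $f^*$ and $f_!$. By the first assertion and Lemma~\ref{lem:weyl}, $\cJ(\mathbb DN)$ is obtained from $\cJ(N)$ by inverting monodromies. This gives the claim for $f_*$ and $f^!$.
\end{proof}

\subsection{The horocycle transform}
Let $G$ act on itself by left translation. Let $\cB\subseteq\cD(G)$ consist of the complexes that are also $U$-equivariant on the right. Write $j_w:BwB\hookrightarrow G$ for the inclusion. Let $\cL_w$ be the rank-one local system on $BwB$ that is $(B,\cL)$-equivariant on the left and $U$-equivariant on the right.

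The sheaves $j_{w!}\cL_w$ generate $\cB$. In particular, $\cB$ is stable under $g\mapsto g^{-1}$. It is also stable under $\mathbb D$ and under words. Since $j_{w!}\cL_w=\mathsf R_w\,j_{1!}(w^{-1}\cL)_1$, we have
\begin{equation}\label{eq:regular}
x\,[j_{w!}\cL_w]=[j_{xw!}(x\cL)_{xw}],\qquad x\in W.
\end{equation}

The Lang map $\lambda(g)\coloneqq g^{-1}F(g)$ is a $\Gamma$-torsor over $G$. It attaches a local system $\cV_V$ on $G$ to each $k\Gamma$-module $V$. This local system is equivariant for $g\mapsto hgF(h)^{-1}$. Put
\[
\hc(V)\coloneqq k_U*\cV_V[2\nu].
\]

\begin{lemma}\label{lem:class}
The complex $\hc(V)$ lies in $\cB$, and
\[
[\hc(V)]=\sum_\cL\sum_{w\in Z_\cL}u_{\varphi_V}(w,\cL)\,[j_{w!}\cL_w].
\]
\end{lemma}
\begin{proof}
The complex $\hc(V)$ is $U$-equivariant on the left and equivariant for twisted conjugation by $B$. Hence it is $U$-equivariant on the right. Twisted conjugation by $T$ is transitive on $T\dot w$, with stabilizer $T^{wF}$.

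The variety $\lambda^{-1}(U\dot w)$ is fibered in affine spaces over $Y(\dot w)$. So, up to an even shift, $\hc(V)|_{T\dot w}$ is attached by the Lang isogeny of $wF$ to the complex of $kT^{wF}$-modules
\[
R\Gamma_c(Y(\dot w),k)\otimes^L_{k\Gamma}V .
\]
Its cohomology sheaves are extensions of Kummer sheaves, so $\hc(V)\in\cB$.

Write $\varphi_V=d\chi$ for a virtual character $\chi$. The class of the displayed complex is the reduction modulo $\ell$ of $\sum_\omega\langle\chi,R_w(\omega)\rangle\,\omega^{\pm1}$. The sign depends only on conventions for left and right actions. We normalize the character attached to $\cL$ so that the multiplicity of $\cL$ is the sum \eqref{eq:u}.
\end{proof}

\subsection{Exactness}
For a word $\Theta$, let $\Wh_\Theta(V)$ be the stalk of $\Theta\hc(V)$ at $1$. The next proof uses the Radon-transform description of tilting sheaves from \cite{BBM1}.

\begin{proposition}\label{prop:exact}
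The complex $\Wh_\Theta(V)$ lies in degree $0$. Hence $\Wh_\Theta$ is an exact functor on $k\Gamma$-modules.
\end{proposition}
\begin{proof}
Every word is a direct summand of a word without projections. We may therefore assume that $\Theta\hc(V)=P*\cV_V$. Here $P$ is a convolution of sheaves $\cL_{\psi,J}$, separated and enclosed by copies of $k_U[2\nu]$. Apply Lemma~\ref{lem:xi} after inversion of $G$, with $\psi$ replaced by $\psi^{-1}$. It shows that $-*P$ is a $t$-exact endofunctor of $\cB$.

\emph{Filtrations.} Call the perverse sheaves
\[
\Delta_w\coloneqq j_{w!}\cL_w[\nu+r+l(w)],\qquad \nabla_w\coloneqq j_{w*}\cL_w[\nu+r+l(w)]
\]
standard and costandard, for any $\cL$. Write $\langle\,\cdot\,\rangle$ for closure under extensions. The Bruhat stratification gives
\[
{}^p\cB^{\le0}=\langle\Delta_w[i]:i\ge0\rangle,\qquad {}^p\cB^{\ge0}=\langle\nabla_w[i]:i\le0\rangle .
\]
Put $\mathsf R\coloneqq\mathsf R_{w_0}[\nu]$. By Lemma~\ref{lem:weyl} it is an autoequivalence of $\cB$. The factorization $w_0=(w_0w)w^{-1}$ gives $\mathsf R\nabla_w\cong\Delta_{w_0w}$. Both $\mathsf R$ and its inverse commute with $-*P$. Thus
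\[
\mathsf R(\Delta_1*P)\cong\Delta_{w_0}*P,\qquad \mathsf R^{-1}(\Delta_1*P)\cong\nabla_{w_0}*P
\]
are perverse. It follows that
\begin{equation}\label{eq:tilting}
\Delta_1*P\in\langle\nabla_w[i]:i\ge0\rangle\cap\langle\Delta_w[i]:i\le0\rangle .
\end{equation}

\emph{Degree bounds.} For $Q\in\cB$, let $\check Q$ be its pullback under inversion. Put
\[
I(Q)\coloneqq(Q*\cV_V)_1=R\Gamma_c(G,\lambda^*\check Q)\otimes^L_{k\Gamma}V .
\]
Let $Q$ be $\Delta_w$ or $\nabla_w$. Then $\lambda^*\check Q$ is a shifted $!$- or $*$-extension of a local system on the preimage of $X(w^{-1})$ under $G\to G/B$. It is $B$-equivariant on the right against a Kummer sheaf.

If that Kummer sheaf is nontrivial, then $I(Q)=0$. Otherwise the local system descends to $X(w^{-1})$, and the descended system is trivial on $Y(\dot w^{-1})$. The groups $H^i_c(B,k)$ vanish outside $[2\nu+r,2\nu+2r]$. By Lemma~\ref{lem:vanishing}, $R\Gamma_c(G,\lambda^*\check Q)$ lies in degrees $\ge\nu$ for $Q=\Delta_w$, and in degrees $\le\nu+r$ for $Q=\nabla_w$.

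This complex is perfect over $k\Gamma$, since $\Gamma$ acts freely on $G$. By self-injectivity, the same bounds hold for $I(Q)$. By \eqref{eq:tilting}, $I(\Delta_1*P)$ lies in degrees $[\nu,\nu+r]$.

\emph{Conclusion.} Put $N\coloneqq(P*\cV_V)|_T$. Its cohomology sheaves are extensions of Kummer sheaves. If $\Delta_1$ has monodromy $\cL$, then
\[
I(\Delta_1*P)\cong R\Gamma_c(T,\cL^{-1}\otimes N)[r-\nu].
\]
So $R\Gamma_c(T,\cL^{-1}\otimes N)$ lies in degrees $[r,2r]$ for every $\cL$.

Suppose that $N\ne0$, with lowest and highest degrees $a$ and $b$. A local system on $T$ has compactly supported cohomology only in degrees $[r,2r]$. Taking $\cL$ to be a subsheaf of $\mathcal H^a(N)$ gives nonzero cohomology in degree $a+r$. Taking $\cL$ to be a quotient of $\mathcal H^b(N)$ gives nonzero cohomology in degree $b+2r$. Hence $a=b=0$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $N\in\cB$. If $(\Theta N)_1=0$ for every word $\Theta$, then $N=0$.
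\end{lemma}
\begin{proof}
We show by induction on $l(y)$ that all $\Theta N$ vanish on $ByB$. This holds for $y=1$, since their cohomology sheaves are locally constant on $B$. Assume it for $y$. Let $s\in S$ have root $\alpha$, with $sy>y$, and put $N'\coloneqq\Theta N$.

We have $U_\alpha\dot y\subseteq\dot yU$. Hence the stalk of $\Xi_{\{s\}}N'$ at $\dot y$ is $R\Gamma_c(\mathbb A^1,\cL_\psi\otimes\gamma^*N')$, where $\gamma(z)\coloneqq u_{-\alpha}(-z)\dot y$. The point $z=0$ contributes nothing. For $z\ne0$, we have $\gamma(z)\in U\alpha^\vee(\pm z^{-1})\dot s\dot yU$. So the cohomology sheaves of $\gamma^*N'$ on $\mathbb G_m$ are tame local systems, with the same ranks as those of $N'$ on $BsyB$. The stalk is zero by induction, and (S2) shows that these ranks are zero.
\end{proof}

\begin{corollary}\label{cor:type}
For a word $\Theta$, the following are equivalent:
\begin{enumerate}
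\item $\Theta\hc(V)=0$;
\item $[\Theta\hc(V)]=0$ in $K(G)$;
\item $\Wh_{\Theta'\Theta}(V)=0$ for all words $\Theta'$.
\end{enumerate}
Moreover $\cJ(\hc(V))=\cJ(V)$, and $\cJ(V)$ is the union of the types of the composition factors of $V$.
\end{corollary}
\begin{proof}
Clearly (1) implies (2). By Proposition~\ref{prop:exact}, the dimension of $\Wh_{\Theta'\Theta}(V)$ is an Euler characteristic, so (2) implies (3). Lemma~\ref{lem:detect} shows that (3) implies (1).

By (2), $\cJ(\hc(V))$ is the type of the graded submodule generated by $[\hc(V)]$. This equals $\cJ(V)$ by Lemma~\ref{lem:class} and \eqref{eq:regular}. The last assertion follows from (3) and exactness.
\end{proof}

\subsection{Quotients of permutation modules}
\begin{theorem}\label{thm:criterion}
Let $X$ be a $G$-variety with a compatible Frobenius, and let $\beta:k[X^F]\to V$ be a surjection of $k\Gamma$-modules. There is a graded $W$-submodule $M\subseteq K(X)$ with $\cJ(V)=\cJ(M)$.
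\end{theorem}
\begin{proof}
Consider the maps
\[
G\xleftarrow{\ \pi\ }G\times X\xrightarrow{\ a\ }X\times X,\qquad \pi(g,x)\coloneqq g,\quad a(g,x)\coloneqq(gF(x),x).
\]
They are equivariant when $G$ acts on the first factors only. Let $\Delta_X\subseteq X\times X$ be the diagonal. The map $(h,x)\mapsto(\lambda(h),h^{-1}x)$ induces a finite bijection $\Gamma\backslash(G\times X^F)\to a^{-1}(\Delta_X)$ over $G$. Hence $\cV_{k[X^F]}\cong\pi_!a^*k_{\Delta_X}$, and
\[
\hc(k[X^F])\cong\pi_!a^*\bigl(k_U*k_{\Delta_X}[2\nu]\bigr).
\]
Put $N\coloneqq a_*\pi^!\hc(V)\in\cD(X\times X)$. By adjunction, $\hc(\beta)$ factors in $\cD(G)$ as
\begin{equation}\label{eq:factor}
\hc(k[X^F])\longrightarrow\pi_!a^*N\longrightarrow\hc(V).
\end{equation}

Lemma~\ref{lem:functorial} and Corollary~\ref{cor:type} give $\cJ(N)\subseteq\cJ(V)$. Conversely, let $\Theta$ be a word with $\Theta N=0$. Then $\Theta\pi_!a^*N=0$. By \eqref{eq:factor}, the map $\Wh_{\Theta'\Theta}(\beta)$ is zero for every word $\Theta'$. This map is surjective by Proposition~\ref{prop:exact}. So $\Wh_{\Theta'\Theta}(V)=0$, and $\Theta\hc(V)=0$ by Corollary~\ref{cor:type}. Thus $\cJ(N)=\cJ(V)$.

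For $x\in X$, let $N_x\in\cD(X)$ be the restriction of $N$ to $X\times\{x\}$. A word kills $N$ exactly when it kills every $N_x$. By Lemma~\ref{lem:functorial}, we may take $M\coloneqq\sum_xM(N_x)$.
\end{proof}

The first assertion below recovers the triangular labeling of simple modules of general linear and unitary groups; cf.\ \cite{Ge}.

\begin{corollary}\label{cor:gl}
Let $\Gamma$ be $\GL_n(q)$ or $\mathrm U_n(q)$. The simple modules belonging to $\cL$ are indexed by the $vF$-stable $E\in\Irr(W_\cL)$, with $L(\cL,E)$ characterized by $\cJ(L(\cL,E))=\cJ(E)$. If $L(\cL,E)$ is a quotient of $k[X^F]$, then $E$ occurs in $K(X)_\cL$.
\end{corollary}
\begin{proof}
The group $W_\cL$ is conjugate to a Young subgroup. By Young's rule, $\cJ(E)$ determines $E$. Moreover, the columns of the partitions labeling $E$ give a test $\mathsf t_E\in\cJ(E)$ such that $\mathsf t_E\in\cJ(E')$ implies $\cJ(E)\subseteq\cJ(E')$.

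By (L4), a multiple of $\rho_E$ is an irreducible character. By \eqref{eq:irr}, its reduction has type $\cJ(E)$. By Corollary~\ref{cor:type}, some composition factor has $\mathsf t_E$ in its type, and hence has type $\cJ(E)$. These modules are pairwise non-isomorphic. They exhaust the simple modules belonging to $\cL$, whose Brauer characters lie in the span of the $d\rho_E$ by (L1), (L2) and (L4).

Let $M$ be given by Theorem~\ref{thm:criterion} for $V=L(\cL,E)$. Some constituent $E'$ of $M_\cL$ has $\mathsf t_E\in\cJ(E')$. Then $\cJ(E)\subseteq\cJ(E')\subseteq\cJ(M)=\cJ(E)$, so $E'=E$.
\end{proof}

\section{Whittaker type to twisting invariance}\label{sec:invariance}
In this section $X\coloneqq G/H^\circ$, and $L$ is a simple module with a nonzero $(H^\circ)^F$-fixed vector. By Lang's theorem $X^F=\Gamma/(H^\circ)^F$, so $L$ is a quotient of $k[X^F]$.

\subsection{The symmetric Hecke module}
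For $f\in G$, put $\theta_f\coloneqq\Int(f^{-1})\circ\theta\circ\Int(f)$. A Kummer local system is represented by a vector $x\in X^*(T)\otimes\mathbb Q$, unique modulo $X^*(T)$. Its root system consists of the $\alpha$ with $\langle x,\alpha^\vee\rangle\in\mathbb Z$.

Let $\cL$ have $F$-stable $W$-orbit, and let $\widetilde\cL$ be its lift to $\Ql$ of order prime to $\ell$. Let $\widetilde K(X)_\cL$ be the analogue of $K(X)_\cL$ for $\Ql$-sheaves with monodromy $\widetilde\cL$. Inversion on $G$ identifies it with the specialized symmetric Hecke module $M^{H^\circ}_{\widetilde\cL}$ of \cite[\S4.2]{Da}. We need the following facts about this module.

\begin{theorem}[Dagan {\cite[\S\S4.4, 4.6, 5.2--5.3 and 6.1]{Da}}]\label{thm:dagan}
\leavevmode
\begin{enumerate}
\item The space $\widetilde K(X)_\cL$ has a basis given by rank-one local systems on the $B$-orbits in $X$. On each orbit they correspond to the characters of a finite abelian component group with a prescribed restriction.
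\item If $\widetilde K(X)_\cL\ne0$, there is $f\in G$ such that $\theta_f$ preserves $T$, and $\widetilde\cL$ is represented by a vector $x$ with $\theta_fx=-x$.
\item If $G_\der$ is simple and simply connected, every irreducible constituent of the $W_\cL$-module $\widetilde K(X)_\cL$ is $\theta_f$-stable.
\end{enumerate}
\end{theorem}
In \cite{Da}, (3) is stated for Frobenius-stable constituents. Replacing $F$ by a power removes that condition. Different choices of $f$ give automorphisms of $T$ that differ by an element of $W_\cL$.

\begin{proposition}\label{prop:stable}
If $L$ belongs to $\cL$, then there are $f$ and $x$ as in Theorem~\ref{thm:dagan}\textup{(2)}. If $G_\der$ is simple and simply connected, then $\tau\cJ(L)=\cJ(L)$.
\end{proposition}
\begin{proof}
Reduction modulo $\ell$ on Grothendieck groups commutes with $*$-pullback and $!$-pushforward. It gives a $W_\cL$-map $\widetilde K(X)_\cL\to K(X)_\cL$. The target has a basis of irreducible equivariant $k$-local systems on orbits. These are given by $k^\times$-valued characters of the same component groups. Lifting them to characters of order prime to $\ell$ shows that the map is surjective.

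Choose $M\subseteq K(X)$ with $\cJ(M)=\cJ(L)$. Taking $J=\emptyset$ shows that $M_\cL\ne0$ exactly when $L$ belongs to $\cL$. This gives the first assertion.

Let $(J,\cL)\in\cJ(M)$. The automorphism $\sigma\coloneqq-\theta_f$ of $T$ fixes $\cL$ and has the form $y\tau$ with $y\in W$. By Theorem~\ref{thm:dagan}(3), $M_\cL$ contains the sign character of $\sigma W_J\sigma^{-1}$. Applying $y^{-1}$, we find that $M_{\tau\cL}$ contains the sign character of $W_{\tau J}$.
\end{proof}

\subsection{Types $A$ and $E_6$}
In this subsection $G_\der$ is simply connected of type $A$ or $E_6$. In these root systems every irreducible subsystem is a Levi subsystem. A subsystem with a component not of type $A$ is irreducible, of type $D_4$, $D_5$ or $E_6$.

\begin{lemma}\label{lem:span}
If $L$ belongs to $\cL$, then $\varphi_L=d\rho$ for some $\rho$ in the span of $\cE(\cL)$.
\end{lemma}
\begin{proof}
By (L1), it suffices to treat $d\chi$ for $\chi\in\cE(\Gamma,st)$. If the centralizer of $st$ has only components of type $A$, then $\chi$ is uniform. By (L2), $d\chi$ is then a combination of the $dR^\cL_w$.

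Otherwise the centralizer of $st$ is a Levi subgroup. Let $G_1\subseteq G$ be a dual Levi subgroup. Then $\chi=\pm R_{G_1}^G(\hat s\hat t\chi_1)$, where $\chi_1$ is unipotent and $\hat s,\hat t$ are the linear characters attached to $s,t$. By (L2), $d\chi=\pm dR_{G_1}^G(\hat s\chi_1)$. The virtual character $R_{G_1}^G(\hat s\chi_1)$ lies in the span of $\cE(\cL)$.
\end{proof}

\begin{lemma}\label{lem:separate}
Suppose that $\cE(\cL)$ is $\tau$-stable, and let $\chi\in\cE(\cL)$ satisfy $\chi\circ\tau\ne\chi$. Then $\chi$ is a multiple of some $\rho_E$, and $\tau\cJ(E)\ne\cJ(E)$.
\end{lemma}
\begin{proof}
We show that $\chi$ and $\chi\circ\tau$ are multiples of $\rho_E$ and $\rho_{E'}$ with $\cJ(E)\ne\cJ(E')$. This suffices, because \eqref{eq:irr} then gives $\cJ(E')=\tau\cJ(E)$.

Suppose that all components of $\Phi_\cL$ have type $A$. By (L4), we obtain $E$ and $E'$ with $E\ne E'$. The parabolic subgroups of each component are parabolic in $W$. By Young's rule, applied to each component, $\cJ(E)$ determines $E$.

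Now suppose that $\Phi_\cL$ has type $D_4$, $D_5$ or $E_6$. Jordan decomposition is equivariant under automorphisms when the center is connected \cite[Theorem~3.1]{CS}. So the unipotent labels of $\chi$ and $\chi\circ\tau$ differ by an automorphism of the centralizer of $s$. In these types, automorphisms move unipotent characters only for split $D_4$. The characters moved are the six labeled by three-dimensional representations of $W(D_4)$ \cite[Theorem~2.5]{Ma}. Each forms a family by itself. So we again obtain $E\ne E'$, both of dimension three.

There are three surjections $W(D_4)\to S_4$, each identifying two end nodes of the diagram. The six representations are the pullbacks of the representations $(3,1)$ and $(2,1,1)$. The pullback of $(3,1)$ contains the sign character on no standard parabolic subgroup of type $A_3$. It does so on exactly one of type $A_1\times A_1$, namely the one generated by the identified nodes. The pullback of $(2,1,1)$ contains the sign character on exactly one standard parabolic subgroup of type $A_3$, namely the one containing the identified nodes. So the six types are distinct.
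\end{proof}

\begin{proposition}\label{prop:AE}
In case \textup{(1)} of Proposition~\ref{prop:reduction}, $L\circ\tau\cong L$.
\end{proposition}
\begin{proof}
Let $L$ belong to $\cL$. By Proposition~\ref{prop:stable}, $\cJ(L\circ\tau)=\cJ(L)$. In particular, $\cE(\cL)$ is $\tau$-stable. Write $\varphi_L=d\rho$ as in Lemma~\ref{lem:span}, and put $\rho'\coloneqq\rho-\rho\circ\tau$. No irreducible constituent of $\rho'$ is $\tau$-fixed. By Lemma~\ref{lem:separate}, each is a multiple of some $\rho_E$.

Suppose that $L\circ\tau\not\cong L$. Then $\varphi_L$ has coefficient $1$ in $d\rho'=\varphi_L-\varphi_{L\circ\tau}$. So $L$ is a composition factor of the reduction of a constituent $\chi$ of $\rho'$. Let $E$ be the label of $\chi$. By Corollary~\ref{cor:type}, $\cJ(L)\subseteq\cJ(E)$. By \eqref{eq:irr},
\[
E\in\Irr_\cL(d\rho')\subseteq\Irr_\cL(\varphi_L)\cup\Irr_\cL(\varphi_{L\circ\tau}),
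\]
so $\cJ(E)\subseteq\cJ(L)$. Thus $\cJ(E)=\cJ(L)$ is $\tau$-stable. This contradicts Lemma~\ref{lem:separate}.
\end{proof}

\subsection{Type $D$}
We now treat case (2) of Proposition~\ref{prop:reduction}. The automorphism $\tau$ is trivial on the center of $G_\der$. Hence $G_\der$ is a quotient of the special orthogonal group on which $\tau$ is induced by a reflection. Since $F$ commutes with $\tau$, this group is $\SO(Q)$ for a quadratic space $Q$ of dimension $2n$ with a rational structure. There is an isogeny
\begin{equation}\label{eq:isogeny}
\SO(Q)\times Z\longrightarrow G
\end{equation}
with kernel of order two. The group $\Or(Q)$ acts on $G$, trivially on $Z$. The group $G$ acts on $\Or(Q)$ by conjugation. Every element of $\Or(Q)^F$ of determinant $-1$ acts on isomorphism classes of modules as $\tau$ does.

On $\SO(Q)$ we have $\theta=\Int(c)$, where $c\in\Or(Q)$ satisfies $c^2=\pm1$ and $F(c)=\pm c$. The restriction of $\iota$ to $G_\der$ is inner exactly when $n$ is even. Since $\tau$ is outer, $\det c=(-1)^{n+1}$.

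\subsubsection{The case $c^2=1$}
The \emph{signature} of an involution is the dimension of its $+1$-eigenspace minus that of its $-1$-eigenspace. The eigenspaces of $c$ have dimension congruent to $n+1$ modulo $2$. So $c$ has nonzero signature, and $F(c)=c$.

\begin{lemma}\label{lem:two}
Let $c,c'\in\Or(Q)^F$ be involutions with the same nonzero signature. There is $y\in\Or(Q)^F$ of determinant $-1$ that commutes with both, and has the same determinant on their $-1$-eigenspaces.
\end{lemma}
\begin{proof}
Put $u\coloneqq cc'$. Both involutions invert $u$. Let $Q_{\pm1}$ be the generalized eigenspaces of $u$ for $\pm1$. On the sum of the other generalized eigenspaces, $c$ and $c'$ have signature zero. On $Q_1$ we have $c'=u^{-1/2}cu^{1/2}$. Similarly, $c'$ is conjugate to $-c$ on $Q_{-1}$. Comparing signatures shows that $c$ has nonzero signature on $Q_1$.

On $Q_1$ put $e\coloneqq(u-1)(u+1)^{-1}$. It is nilpotent and skew-adjoint, and it anticommutes with $c$. We claim that $Q_1$ contains a rational nondegenerate subspace $Q_0$ of odd dimension, stable under $c$ and $e$. Let $j$ be minimal with $e^j=0$, and consider the nonzero form $[x,x']\coloneqq(x,e^{j-1}x')$.

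If $j$ is odd, this form is symmetric and $c$-invariant. Choose a rational $c$-eigenvector $x$ with $[x,x]\ne0$. The vectors $e^ix$ span a nondegenerate subspace of dimension $j$, which we take as $Q_0$.

If $j$ is even, the form is alternating. Choose rational $c$-eigenvectors $x,x'$ with $[x,x']\ne0$. The vectors $e^ix,e^ix'$ span a nondegenerate subspace of dimension $2j$, on which $c$ has signature zero. Pass to its orthogonal complement and use induction. This proves the claim.

Let $y$ be $-1$ on $Q_0$ and $+1$ on $Q_0^\perp$. The space $Q_0$ is stable under $c$, $c'$ and $u^{1/2}$. So $y$ commutes with $c$ and $c'$, and these involutions are conjugate on $Q_0$. This gives the assertion on determinants.
\end{proof}

\begin{proposition}\label{prop:D1}
If $c^2=1$, then $L\circ\tau\cong L$.
\end{proposition}
\begin{proof}
We use a form of Gelfand's trick. Let $\widetilde C$ be the centralizer of $c$ in $\Or(Q)^F$, and put $C\coloneqq\widetilde C\cap\SO(Q)$. Let $\epsilon:\widetilde C\to\{\pm1\}$ be the determinant on the $-1$-eigenspace of $c$. The kernel of $\epsilon|_C$ maps into $(H^\circ)^F$. Hence $L$ has a $C$-eigenvector $v$ with character $\eta\in\{1,\epsilon\}$.

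Fix $y_0\in\widetilde C$ of determinant $-1$. By Lemma~\ref{lem:chevalley},
\[
L^\vee\cong L\circ\iota\cong L\circ\theta\circ\Int(y_0).
\]
The automorphism $\theta\circ\Int(y_0)$ preserves $C$ and $\eta$. So $L^\vee$ also has a $C$-eigenvector $v^\vee$ with character $\eta$. The function $\phi(g)\coloneqq\langle v^\vee,gv\rangle$ is nonzero and transforms by $\eta$ on both sides.

Let $g\in\Gamma$. Apply Lemma~\ref{lem:two} to $c$ and $gcg^{-1}$. It gives $y\in\widetilde C$ of determinant $-1$ such that $y'\coloneqq g^{-1}yg$ lies in $\widetilde C$ and $\eta(y')=\eta(y)$. Since
\[
y_0gy_0^{-1}=(y_0y^{-1})\,g\,(y'y_0^{-1}),
\]
we obtain $\phi(y_0gy_0^{-1})=\phi(g)$. The simple modules $L$ and $L\circ\Int(y_0)$ therefore share a nonzero matrix coefficient, so they are isomorphic.
\end{proof}

\subsubsection{The case $c^2=-1$}
Here $\det c=1$, so $n$ is odd.

\begin{lemma}\label{lem:fixedR}
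If $L$ belongs to $\cL$, then $R^\cL_w\circ\tau=R^\cL_w$ for all $w\in Z_\cL$.
\end{lemma}
\begin{proof}
Take $f$ and $x$ from Proposition~\ref{prop:stable}. Write the projection of $x$ to the span of the roots as $\sum_ix_i\varepsilon_i$, in the standard coordinates. The involution $\theta_f$ is conjugation by an element of square $-1$. Such an orthogonal element cannot exchange the two isotropic lines of a hyperbolic plane. So $\theta_f$ sends no $\varepsilon_i$ to $-\varepsilon_i$.

Thus $\theta_f$ fixes the $\varepsilon_i$ for $i$ in a set $I$ of odd size, and the remaining indices form pairs. We have $x_i=0$ for $i\in I$. On the plane of each pair, $\theta_f$ is the reflection in a root, and the component of $x$ is proportional to that root. On this plane, $-\theta_f$ is the reflection in the orthogonal root, which lies in $\Phi_\cL$. Hence, modulo $W_\cL$, the automorphism $-\theta_f$ acts on roots by changing the signs of the coordinates in $I$.

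The set $A\coloneqq\{i\mid x_i\in\mathbb Z\}$ is the union of $I$ and some pairs, so it has odd size. The roots $\pm\varepsilon_i\pm\varepsilon_j$ with $i,j\in A$ lie in $\Phi_\cL$. All other roots of $\Phi_\cL$ are supported outside $A$. So there is $\sigma\in W_\cL\cdot(-\theta_f)\subseteq W\tau$ that changes exactly the signs of the coordinates in $A$. It fixes $\cL$ and acts on each component of $\Phi_\cL$ by a sign. The sign is $-1$ only on a component whose Weyl group does not contain $-1$.

Let $w\in Z_\cL$. By \eqref{eq:transport}, $R^\cL_w\circ\tau=R^\cL_{w'}$, where $w'F=\sigma(wF)\sigma^{-1}$. The element $w'w^{-1}\in W_\cL$ is the commutator of $\sigma$ and $wF$. It acts on the components by signs, with the same restriction on where $-1$ occurs. Since it lies in $W_\cL$, it is trivial.
\end{proof}

\begin{proposition}\label{prop:D2}
If $c^2=-1$, then $L\circ\tau\cong L$.
\end{proposition}
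\begin{proof}
Let $L$ belong to $\cL$. By Lemma~\ref{lem:fixedR} and (L4), $\tau$ fixes every character in $\cE(\cL)$. If $\ell$ is odd, the claim follows from (L3).

Let $\ell=2$, and put $\varphi\coloneqq\varphi_L-\varphi_{L\circ\tau}$. By Lemma~\ref{lem:fixedR}, (L1) and (L2), $\varphi$ is orthogonal to all Deligne--Lusztig characters. It remains to show that $\varphi$ is uniform.

Let $g\in\Gamma$ have odd order. It has a unique lift $(g_0,z)$ of odd order under \eqref{eq:isogeny}, and this lift is rational. Suppose that $g_0$ has a Jordan block of odd size with eigenvalue $1$. Then $Q$ has a rational nondegenerate $g_0$-stable subspace of odd dimension. So an element of $\Or(Q)^F$ of determinant $-1$ centralizes $g$, and $\varphi(g)=0$.

Otherwise the centralizer of $g_0$ in $\Or(Q)$ is connected, since $-1$ is not an eigenvalue of $g_0$. By uniqueness of the lift, $C_G(g)$ is connected too. The $\Gamma$-class of $g$ is then the set of all rational points of its $G$-class. By (L5), $\varphi$ is uniform.
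\end{proof}

\section{Proofs of the main theorems}

\subsection{Connected center}
\begin{theorem}\label{thm:main}
Suppose that $p$ is odd, $Z(G)$ is a torus, and $G_\der$ is simple. Let $L$ be a simple $k\Gamma$-module with a nonzero $(H^\circ)^F$-invariant linear form or vector. Then $L\circ\theta\cong L\circ\iota$. The Brauer characters of $L$ and $L^\vee\circ\theta$ have the same scalar products with all Deligne--Lusztig characters. In classical types, $L\cong L^\vee\circ\theta$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:AE}, \ref{prop:D1} and~\ref{prop:D2} cover both cases of Proposition~\ref{prop:reduction}. So (P) holds, and $L\circ\theta\cong L\circ\iota$. Apply Lemma~\ref{lem:chevalley} to $V=L\circ\theta$ to obtain the other assertions.
\end{proof}

Since $\theta$ fixes $H$ pointwise, we obtain the following.

\begin{corollary}
In the classical case of Theorem~\ref{thm:main}, every simple $k\Gamma$-module $L$ satisfies
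\[
\dim L^{(H^\circ)^F}=\dim\Hom_{(H^\circ)^F}(L,k).
\]
\end{corollary}

\subsection{Arbitrary center}
\begin{theorem}\label{thm:center}
Suppose that $p$ is odd and $G_\der$ is simple. Let $L$ be an $H^F$-distinguished simple $kG^F$-module. Then $L\circ\theta$ is $G_{\mathrm{ad}}^F$-conjugate to $L\circ\iota$, and in classical types to $L^\vee$.
\end{theorem}
\begin{proof}
Choose a regular embedding $G\subseteq G'$ to which $F$ and $\theta$ extend, and put $H'\coloneqq G'^\theta$. Then $H'\cap G=H$, and the Chevalley involution of $G'$ restricts to $\iota$.

By Mackey's formula, $\Ind_{G^F}^{G'^F}L$ has a nonzero $H'^F$-invariant linear form. Hence so does one of its composition factors $L'$. The restriction of $L'$ to $G^F$ is a sum of $G'^F$-conjugates of $L$. Apply Theorem~\ref{thm:main} to $L'$ and restrict to $G^F$.
\end{proof}

\section{Failure for composition factors and in the defining characteristic}
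In both examples $\theta$ is inner, so twisted self-duality means self-duality. The first shows that Theorem~\ref{A} does not extend to all composition factors of $k[G^F/H^F]$.

\begin{example}\label{ex:factors}
Let $\Gamma=\GL_4(5)$, $H=\GL_2\times\GL_2$ and $\ell=3$. Let $\alpha$ be a character of order four of $\mathbb F_5^\times$, viewed also as a character of $\GL_2(5)$. Write $\times$ for parabolic induction. The ordinary representation $(\mathrm{St}\otimes\alpha)\times(\mathrm{St}\otimes\alpha^{-1})$ is irreducible. It is $H^F$-distinguished, by the open orbit in Mackey's formula.

Modulo $3$, the Steinberg representation of $\GL_2(5)$ has a trivial composition factor and a cuspidal one, $\kappa$. So the simple module $\alpha\times(\kappa\otimes\alpha^{-1})$ is a composition factor of $k[\Gamma/H^F]$. Its dual is $\alpha^{-1}\times(\kappa\otimes\alpha)$, which has a different cuspidal support.
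\end{example}

The second shows that the hypothesis $\ell\ne p$ is needed.

\begin{example}
Let $\Gamma=\GL_3(p)$, $H=\GL_2\times\GL_1$ and $k=\overline{\mathbb F}_p$. The module $\operatorname{Sym}^{p-1}(k^3)$ is simple, and $H^F$ fixes the $(p-1)$st power of the third basis vector. Its dual is therefore $H^F$-distinguished. The restrictions of these two modules to $\mathrm{SL}_3(p)$ have the distinct restricted highest weights $(p-1,0)$ and $(0,p-1)$. So they are not isomorphic.
\end{example}

\end{document}
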